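\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Gev}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\theenumi}{\roman{enumi}}

\newenvironment{fact}[1]{\par\smallskip\noindent\textbf{Theorem (#1).}\ \slshape}{\par\smallskip}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Bernstein inequalities on stratified groups]{Bernstein inequalities and optimal Gevrey regularity on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

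\begin{abstract}
We find the optimal growth, with the order of differentiation, of the constants in Bernstein's inequality for sub-Laplacians on stratified groups of a given step $r$. It follows that bandlimited functions, and eigenfunctions on compact nilmanifolds, are entire for $r\le3$ but need not be analytic for $r\ge4$. We compute the best Gevrey order valid in step $r$ for these functions and for the heat kernel. The two orders are $r/e+O(1)$ and $r/\sqrt e+O(1)$. We also show that the Riesz transforms of order $k$ have $L^2$ norm at most $C^k(k!)^{1/2+\dots+1/r}$, and that this exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
We begin with the classical inequality of Bernstein,
\[
\|\partial^\alpha f\|_{L^p}\le \omega^{|\alpha|}\|f\|_{L^p},
\]
which holds when the spectrum of $f\in L^p(\R^d)$ lies in the ball of radius $\omega$ centred at the origin. The right-hand side grows only exponentially with $|\alpha|$, so bandlimited functions are entire.

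Now let $G$ be a stratified (Carnot) group of step $r$, with Lie algebra $\gf=V_1\oplus\dots\oplus V_r$. Fix a basis $\cB$ of $\gf$ made of bases of the layers $V_j$, and regard its elements as left-invariant vector fields. Those lying in $V_1$ are denoted by $X_i$, and $L=-\sum_iX_i^2$ is the sub-Laplacian. The Paley--Wiener space $PW_\omega\subset L^2(G)$ is the range of the spectral projection $\mathbf 1_{[0,\omega^2]}(L)$. It is the basic space of sampling theory on $G$, see \cite{Pes,FG}.

A \emph{word} of length $k$ is a product $W=Y_1\cdots Y_k$ with $Y_l\in\cB\cap V_{j_l}$, and its weight is $|W|=j_1+\dots+j_k$. It is \emph{horizontal} if all $j_l=1$. A Bernstein inequality for each fixed word is contained in the following estimate.

\begin{fact}{Folland, \cite{Fol}}
For every word $W$ there is a constant $C_W$ such that $\|Wf\|_{L^2}\le C_W\|L^{|W|/2}f\|_{L^2}$ for all $f\in\cS(G)$.
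\end{fact}

This shows that bandlimited functions are smooth. Whether they are analytic depends on the growth of $C_W$ with $k$. The same question arises for eigenfunctions of $L$ on compact quotients $\Gamma\backslash G$ and for the heat kernel $p_t$. It cannot be answered by analytic hypoellipticity, which fails for sums of squares in general \cite{BG} and for many sub-Laplacians \cite{Chr}. In step two one can use Hermite expansions and explicit formulas for $p_t$ \cite{Hul1,Gav,Cyg}. In higher step the known representations of $p_t$ are much less explicit, see \cite{AG}, and the best general result that we know of comes from local theory. Here $\Gev^\sigma$ denotes the Gevrey class of order $\sigma$.

\begin{fact}{Derridj--Zuily, \cite{DZ}}
Let $X_1,\dots,X_m$ be real-analytic vector fields whose brackets of length at most $r$ span the tangent space at every point. Then every solution of $\sum_iX_i^2u=0$ belongs to $\Gev^r$.
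\end{fact}

Applying this on $G\times\R$ to $\cosh(t\sqrt L)f$ puts all the functions above in $\Gev^r$. To our knowledge, their optimal Gevrey orders have not been determined for $r\ge3$, nor has the analyticity of bandlimited functions been decided. The purpose of this paper is to do both, in every step. The answers are expressed through the numbers
\[
a_j=\frac1{j+1}+\dots+\frac1r,\qquad s_j=ja_j\qquad(1\le j\le r),
\]
with $a_r=s_r=0$, and
\[
\sigma_r=\max_{1\le j\le r}s_j,\qquad \tau_r=\max_{1\le j\le r}\Bigl(s_j+\frac j2\Bigr).
\]
Since $a_j=\log(r/j)+O(1/j)$, we have $\sigma_r=r/e+O(1)$ and $\tau_r=r/\sqrt e+O(1)$. The first values are
\[
\begin{array}{c|ccccc}
r&2&3&4&5&6\\ \hline
\sigma_r&1/2&5/6&7/6&47/30&19/10\\
\tau_r&1&5/3&9/4&57/20&52/15
\end{array}
\]

\begin{theorem}\label{th:main}
Let $G$ be a stratified group of step $r\ge2$.
\begin{enumerate}
\item Functions in $PW_\omega$, and eigenfunctions of $L$ on compact quotients $\Gamma\backslash G$, are entire in exponential coordinates if $r\le3$. They belong to $\Gev^{\sigma_r}$ if $r\ge4$.
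\item For every $t>0$ the heat kernel $p_t$ belongs to $\Gev^{\tau_r}$. It is real-analytic on $G$ if and only if $r=2$.
\item These orders are optimal. There is a stratified group $G_r$ of step $r$, with a lattice $\Gamma$, with the following properties. If $r\ge4$, some Schwartz function in $PW_1$ and some eigenfunction on $\Gamma\backslash G_r$ lie in no class $\Gev^\sigma$ with $1\le\sigma<\sigma_r$. If $r\ge3$, the heat kernel lies in no class $\Gev^\sigma$ with $1\le\sigma<\tau_r$.
\end{enumerate}
The assertions in {\rm(iii)} about $PW_1$ and the heat kernel also hold on the free stratified group of step $r$ with at least $r$ generators.
\end{theorem}

The theorem rests on a Bernstein inequality in which each layer has its own exponent. For a word as above, put $s(W)=s_{j_1}+\dots+s_{j_k}$.

\begin{theorem}\label{th:bern}
Let $1\le p\le\infty$ and $\omega>0$. Let $f\in C^\infty(G)$ satisfy $\|L^bf\|_{L^p}\le A\omega^{2b}$ for all integers $b\ge0$. Then, for every word $W$ of length $k\ge1$,
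\begin{equation}\label{eq:bern}
\|Wf\|_{L^p}\le A\,C^k\,k^{s(W)}\,\omega^{|W|},
\end{equation}
where $C$ depends only on $G$ and $\cB$. On $G_r$, and on the free groups just mentioned, none of the exponents $s_1,\dots,s_r$ can be lowered, for any $p$.
\end{theorem}

Optimality is meant within the class of groups of step $r$; we do not compute the exponents of every individual group. The proof of \eqref{eq:bern} is a commutator argument in the tradition of Nelson \cite{Nel}. Gevrey exponents that depend on the direction were found by Bove and Tartakoff \cite{BT} for local solutions of certain model operators. The point here is that commuting $X_i$ with a word of length $k$ in the layers $V_j,\dots,V_r$ costs only a factor $k^{a_j}$, and that a letter from $V_j$ counts as $j$ horizontal derivatives. The examples are built on Simon's operator $-\Delta+x_1^2\cdots x_n^2$ \cite{Sim1,Sim2}, whose ground state decays slowly along a broken line with $n$ edges.

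The next subsection collects the standard facts that we need. In Section 2 we prove the upper bounds, including one for Riesz transforms of high order. Section 3 contains the examples and the lower bounds.

\subsection{Preliminaries on stratified groups and Gevrey classes}
We refer to \cite{FS} for background. We write $\delta_\lambda$ for the dilations of $G$, $Q$ for its homogeneous dimension, and $|g|$ for the Carnot--Carath\'eodory distance from $g$ to the identity, which is denoted by $o$. Each element of $V_j$ is a linear combination of horizontal words of length $j$. Convolution is defined by $f*h(g)=\int f(gg'^{-1})h(g')\,dg'$, so that $W(f*h)=f*Wh$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $k$.

By a theorem of Hulanicki \cite{Hul2}, if $m\in\cS(\R)$ then $m(L)f=f*K_m$ with $K_m\in\cS(G)$, and the map $m\mapsto K_m$ is continuous. If $m$ is real, then $K_m$ is real and $K_m(g^{-1})=K_m(g)$. In that case convolution with $K_m$ on either side has norm at most $\sup|m|$ on $L^2(G)$. The kernel of $m(\lambda^{-2}L)$ is $K_m^{(\lambda)}=\lambda^QK_m\circ\delta_\lambda$, which is an approximate identity as $\lambda\to\infty$ when $m(0)=1$. The identity
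\begin{equation}\label{eq:comm}
(Lf)*K_m=f*K_{tm(t)}
\end{equation}
holds for $f\in\cS(G)$ by the spectral theorem, and therefore for all tempered distributions. It implies that, for bounded $f$ and $E\ge0$,
\begin{equation}\label{eq:eig}
Lf=Ef\quad\Longrightarrow\quad f*K_m=m(E)f.
\end{equation}
Indeed, if $m(E)=0$ we write $m(t)=(t-E)m_1(t)$ and use \eqref{eq:comm}. In general we apply this case to $m(t)-m(E)\chi(\lambda^{-2}t)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $[0,1]$, and let $\lambda\to\infty$. We keep this function $\chi$ below.

For $\sigma\ge1$, a smooth function $f$ is in $\Gev^\sigma$ if, in analytic coordinates, it satisfies $|\partial^\alpha f|\le C^{|\alpha|+1}(\alpha!)^\sigma$ on each compact set. Thus $\Gev^1$ is the class of real-analytic functions. These classes are stable under analytic changes of variables. Using coordinates of the second kind centred at each point, one obtains the familiar equivalent condition: on each compact set,
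\begin{equation}\label{eq:gev}
|Wf|\le C^{k}k^{\sigma k}\qquad\text{for all words $W$ of length $k\ge1$.}
\end{equation}
If \eqref{eq:gev} holds uniformly on $G$ with some $\sigma<1$, then Taylor's formula gives $f(\exp Y)=\sum_kY^kf(o)/k!$ for all $Y\in\gf$. The series converges on the whole complexification of $\gf$, so $f$ is entire.

Finally, we record two properties of the exponents:
\begin{equation}\label{eq:exp}
1+s_{j+1}-s_j=a_j\quad(j<r),\qquad\qquad 1+s_{i+j}\le s_i+s_j\quad(i+j\le r).
\end{equation}
The first holds because $s_{j+1}=(j+1)a_j-1$. For the second, note that $a_i-a_{i+j}\ge j/(i+j)$, whence
\[
s_i+s_j-s_{i+j}=i(a_i-a_{i+j})+j(a_j-a_{i+j})\ge\frac{2ij}{i+j}\ge1.
\]

\section{Bernstein inequalities and regularity}

\subsection{Estimates for words of arbitrary length}
Section 3 will require a weighted form of \eqref{eq:bern}, which is no harder to prove. Throughout this subsection we fix $1\le p\le\infty$ and $\beta\ge0$, and write
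\[
\|f\|=\bigl\|(1+|g|)^\beta f\bigr\|_{L^p(G)}.
\]
Minkowski's inequality gives $\|f*h\|\le\|f\|\,\|(1+|g|)^\beta h\|_{L^1}$. We first recall an interpolation inequality, obtained by treating low and high frequencies separately.

\begin{lemma}\label{lem:int}
Let $q\ge1$ be an integer and let $P$ be a horizontal word of length $b<2q$. Let $f$ be smooth, with $\|f\|$ and $\|L^qf\|$ finite. Then, for every $\lambda\ge1$,
\[
\|Pf\|\le C\bigl(\lambda^b\|f\|+\lambda^{b-2q}\|L^qf\|\bigr),
\]
where $C$ depends only on $G$, $\cB$, $q$ and $\beta$.
\end{lemma}

\begin{proof}
Put $\psi(t)=t^{-q}\bigl(\chi(t)-\chi(4t)\bigr)\in C_c^\infty(\R)$. Telescoping and using \eqref{eq:comm}, we get
\[
f=f*K_\chi^{(\lambda)}+\sum_{\nu\ge1}(2^\nu\lambda)^{-2q}\,(L^qf)*K_\psi^{(2^\nu\lambda)}
\]
in the sense of distributions. For $m=\chi$ or $m=\psi$, and for $\lambda\ge1$, we have $\|(1+|g|)^\beta PK_m^{(\lambda)}\|_{L^1}\le C\lambda^b$. Apply $P$ to each term and sum the resulting geometric series.
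\end{proof}

\begin{proposition}\label{pr:bern}
There is a constant $D$, depending only on $G$, $\cB$ and $\beta$, with the following property. If $f$ is smooth and $\|L^bf\|\le1$ for all integers $b\ge0$, then
\[
\|Wf\|\le D^kk^{s(W)}
\]
for every word $W$ of length $k\ge1$.
\end{proposition}

\begin{proof}
Let $\cF$ be the set of all $f$ satisfying the hypothesis, and observe that $L\cF\subset\cF$. Fix $k\ge1$, and let $D\ge1$ be a number to be chosen later. The constants in this proof depend neither on $k$ nor on $D$.

For $Y\in\cB\cap V_j$ define the normalized letter
\[
\widetilde Y=D^{-1}k^{-s_j}Y.
\]
Let $\cC_j$ be the absolutely convex hull of all products of at most $k$ normalized letters from the layers $V_j,\dots,V_r$, the empty product included. Set
\[
M=\sup\{\|Tf\|:\ T\in\cC_1,\ f\in\cF\}.
\]
By Lemma \ref{lem:int}, every fixed word is bounded on $\cF$. Hence $M$ is finite, and so are the other suprema below. We have to show that $M\le1$ for a suitable $D$. Let $c_0$ be an upper bound for the sum of the absolute values of the coordinates of $[Y,Y']$ in the basis $\cB$, over all $Y,Y'\in\cB$.

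Fix $j$ and put $\mu=k^{a_j}\ge1$. Let $X\in\cB\cap V_1$ and $Y\in\cB\cap V_i$ with $i\ge j$. The commutator $[X,\widetilde Y]$ vanishes if $i=r$. Otherwise it is a combination of normalized letters from $V_{i+1}$. By \eqref{eq:exp}, the absolute values of its coefficients sum to at most
\[
c_0k^{s_{i+1}-s_i}=c_0k^{a_i-1}\le c_0\mu/k.
\]
Our products have at most $k$ letters, so the Leibniz rule gives
\begin{equation}\label{eq:closed}
[X,T]\in c_0\mu\,\cC_j\qquad\text{for all }T\in\cC_j.
\end{equation}

We use this to bound the horizontal derivatives of $Tf$. Let
\[
N=\sup\|L^rTf\|,\qquad N_b=\sup\|PTf\|,
\]
where $T\in\cC_j$, $f\in\cF$, and $P$ runs over the horizontal words of length $b$. Lemma \ref{lem:int} with $q=r$, applied to $Tf$, yields
\begin{equation}\label{eq:Nb}
N_b\le C\bigl(\lambda^bM+\lambda^{b-2r}N\bigr),\qquad 0\le b<2r,\quad\lambda\ge1.
\end{equation}
On the other hand, $[X^2,T]=2X[X,T]-[X,[X,T]]$, so that
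\[
L^rTf=L^{r-1}T(Lf)-\sum_iL^{r-1}\Bigl(2X_i[X_i,T]-[X_i,[X_i,T]]\Bigr)f.
\]
Since $Lf\in\cF$ and $\mu\ge1$, we deduce from \eqref{eq:closed} and \eqref{eq:Nb} that
\begin{align*}
N&\le C\bigl(\mu N_{2r-1}+\mu^2N_{2r-2}\bigr)\\
&\le C\bigl(\mu\lambda^{2r-1}+\mu^2\lambda^{2r-2}\bigr)M+C\Bigl(\frac\mu\lambda+\frac{\mu^2}{\lambda^2}\Bigr)N.
\end{align*}
When $\lambda$ is a large constant multiple of $\mu$, the last term is at most $N/2$. Thus $N\le C\mu^{2r}M$. Now \eqref{eq:Nb} with $b=j$ and $\lambda=\mu$ gives
\[
N_j\le C\mu^jM=Ck^{s_j}M.
\]
A letter from $V_j$ is a combination of horizontal words of length $j$, and we conclude that
\begin{equation}\label{eq:gain}
\|\widetilde YTf\|\le CD^{-1}M\qquad\text{for }Y\in\cB\cap V_j,\ T\in\cC_j,\ f\in\cF.
\end{equation}
This holds for each $j=1,\dots,r$.

Finally, let $S$ be any nonempty product of at most $k$ normalized letters. Let $j$ be the smallest index of a layer occurring in $S$, and let $\widetilde Y$ be a letter of $S$ from that layer. We move $\widetilde Y$ to the front by fewer than $k$ transpositions. Passing a letter $\widetilde Y'$ from $V_i$ creates the commutator $[\widetilde Y',\widetilde Y]$, which vanishes if $i+j>r$. Otherwise it is a combination of normalized letters from $V_{i+j}$, and by \eqref{eq:exp} the absolute values of its coefficients sum to at most
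\[
c_0D^{-1}k^{s_{i+j}-s_i-s_j}\le\frac{c_0}{Dk}.
\]
Therefore $S=\widetilde YT+c_0D^{-1}T'$ with $T\in\cC_j$ and $T'\in\cC_1$. By \eqref{eq:gain}, there is a constant $C_1\ge1$ such that $\|Sf\|\le C_1D^{-1}M$ for all $f\in\cF$. The empty product contributes $\|f\|\le1$. With $D=2C_1$ we obtain $M\le\max(1,M/2)$, and so $M\le1$.
\end{proof}

Inequality \eqref{eq:bern} follows by taking $\beta=0$ and applying the proposition to $A^{-1}\omega^{-Q/p}f\circ\delta_{1/\omega}$.

\subsection{Some consequences}
The first consequence concerns the constants in Folland's estimate, that is, the norms of the Riesz transforms $WL^{-|W|/2}$.

\begin{corollary}\label{cor:riesz}
For every word $W$ of length $k\ge1$ and every $f\in\cS(G)$,
\[
\|Wf\|_{L^2}\le C^kk^{s(W)}\|L^{|W|/2}f\|_{L^2}.
\]
In particular, $\|X_{i_1}\cdots X_{i_k}L^{-k/2}\|_{L^2\to L^2}\le C^k(k!)^{1/2+\dots+1/r}$.
\end{corollary}

\begin{proof}
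Write $f=\sum_{\nu\in\Z}f_\nu$, where $f_\nu=\mathbf 1_{(2^{\nu-1},2^\nu]}(\sqrt L)f$, and put $b_\nu=2^{\nu|W|}\|f_\nu\|_{L^2}$. It suffices to estimate the finite partial sums. Up to sign, $W^*W$ is a word of length $2k$ and weight $2|W|$. Since $s(W)\le\sigma_rk$, inequality \eqref{eq:bern} gives
\begin{align*}
\Bigl\|\sum_\nu Wf_\nu\Bigr\|_{L^2}^2&\le2\sum_{\nu\le\nu'}\|W^*Wf_\nu\|_{L^2}\|f_{\nu'}\|_{L^2}\\
&\le C^kk^{2s(W)}\sum_{\nu\le\nu'}2^{-(\nu'-\nu)|W|}b_\nu b_{\nu'}\le C^kk^{2s(W)}\sum_\nu b_\nu^2.
\end{align*}
The last sum is at most $4^{rk}\|L^{|W|/2}f\|_{L^2}^2$.
\end{proof}

We can now prove part (i) of Theorem \ref{th:main} and the upper bound in part (ii).

\begin{corollary}\label{cor:reg}
Let $W$ be a word of length $k\ge1$.
\begin{enumerate}
\item If $f\in PW_\omega$, or if $f$ is an eigenfunction of $L$ on a compact quotient $\Gamma\backslash G$, then $\|Wf\|_{L^\infty}\le C_f^k\,k^{\sigma_rk}$.
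\item For $t>0$ we have $\|Wp_t\|_{L^\infty}\le C^k\,k^{s(W)+|W|/2}\,t^{-(Q+|W|)/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
An eigenfunction on $\Gamma\backslash G$ is smooth by hypoellipticity, so it lifts to a bounded eigenfunction on $G$. If $f\in PW_\omega$, then $L^bf=(L^bf)*K_\chi^{(\omega)}$, and hence $\|L^bf\|_{L^\infty}\le C\omega^{2b+Q/2}\|f\|_{L^2}$. In both cases \eqref{eq:bern} applies with $p=\infty$, which proves (i).

For (ii) we may assume that $t=2$, by homogeneity. Since $Wp_2=p_1*Wp_1$, we have $\|Wp_2\|_{L^\infty}\le C\|Wp_1\|_{L^2}$. We conclude by Corollary \ref{cor:riesz} and the estimate
\[
\|L^{|W|/2}p_1\|_{L^2}\le\|p_{1/2}\|_{L^2}\,\sup_{\lambda\ge0}\lambda^{|W|/2}e^{-\lambda/2}\le C(rk)^{|W|/2}.\qedhere
\]
\end{proof}

As $\sigma_r<1$ for $r\le3$, the functions in (i) are entire in those steps. As $s(W)+|W|/2\le\tau_rk$, the heat kernel is in $\Gev^{\tau_r}$, and it is analytic for $r=2$.

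\section{Examples and optimality of the exponents}

\subsection{An eigenfunction with large derivatives}
We first describe the groups $G_r$.

\begin{example}\label{ex:G}
Let $r\ge2$, $n=r-1$ and $[n]=\{1,\dots,n\}$. For $I\subset[n]$ and $x\in\R^n$, write $x^I=\prod_{i\in I}x_i$. The group $G_r$ consists of the pairs $(x,y)$, with $x\in\R^n$ and $y=(y_J)_{J\subset[n]}\in\R^{2^n}$, under the law
\[
(x,y)(x',y')=(x+x',y''),\qquad y''_J=y_J+\sum_{I\subset J}x^{J\setminus I}y'_I.
\]
As the basis $\cB$ we take the left-invariant vector fields
\[
X_i=\partial_{x_i}\quad(1\le i\le n),\qquad Y_I=\sum_{J\supset I}x^{J\setminus I}\partial_{y_J}\quad(I\subset[n]).
\]
The only nonzero brackets, up to order, are $[X_i,Y_I]=Y_{I\cup\{i\}}$ for $i\notin I$. Hence $G_r$ is stratified of step $r$, its generators are $X_0=Y_\emptyset,X_1,\dots,X_n$, and $Y_I\in V_{|I|+1}$. The set $\Gamma=\Z^n\times(2\pi\Z)^{2^n}$ is a lattice, with fundamental domain $[0,1)^n\times[0,2\pi)^{2^n}$. We single out one field in each layer:
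\[
Z_j=Y_{[n]\setminus\{1,\dots,r-j\}}\in V_j,\qquad 1\le j\le r.
\]
Thus $G_2$ is the Heisenberg group, and $G_4$ has dimension $11$.
\end{example}

On functions of the form $\varphi(x)e^{iy_{[n]}}$, the field $Z_j$ acts as multiplication by $ix_1\cdots x_{r-j}$, and $L$ acts as
\[
H=-\Delta+(x_1\cdots x_n)^2.
\]
If $q$ is a real polynomial and no directional derivative of $q$ vanishes identically, then $-\Delta+q^2$ has compact resolvent on $L^2(\R^n)$, see \cite{Sim2}. So $H$ has a smooth, strictly positive ground state $\varphi\in L^2(\R^n)$, with eigenvalue $E>0$. It is bounded, because $\varphi=e^Ee^{-H}\varphi\le e^Ee^{\Delta}\varphi$.

We bound $\varphi$ from below by a Harnack chain whose radii are adapted to the potential. This is a standard device, used for instance by Shen \cite{She} for fundamental solutions. What matters here is the choice of the path.

\begin{lemma}\label{lem:chain}
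There is $c>0$ such that, for all $1\le j\le r$ and $k\ge1$, the inequality
\[
(x_1\cdots x_{r-j})^k\,\varphi(x)\ge c^kk^{s_jk}
\]
holds on some ball of radius $\frac12k^{-a_j}$.
\end{lemma}

\begin{proof}
For $j=r$ the product is empty and the claim is obvious. For $1\le i\le n$ set
\[
\rho_i=k^{-a_{r-i}}\le1,\qquad \ell_i=k\rho_i,\qquad z_i=(\ell_1,\dots,\ell_i,0,\dots,0)\in\R^n,
\]
and let $z_0=0$. Then $\ell_1\ge\dots\ge\ell_n$. By \eqref{eq:exp} we have $\ell_i=k^{s_{r-i}-s_{r-i+1}}$, so that
\begin{equation}\label{eq:prod}
\ell_1\cdots\ell_i=k^{s_{r-i}}=\rho_i^{-(r-i)}.
\end{equation}

Suppose that $x$ lies within distance $2\rho_i$ of the segment $[z_{i-1},z_i]$. Then $|x_h|\le3\ell_h$ for $h\le i$, while the other $r-i-1$ coordinates are at most $2\rho_i$ in absolute value. By \eqref{eq:prod},
\[
|x_1\cdots x_n|\le3^n\rho_i^{-(r-i)}\rho_i^{r-i-1}=3^n\rho_i^{-1}.
\]
On this neighbourhood, therefore, $\Delta\varphi=V\varphi$ with $|V|\le(9^n+E)\rho_i^{-2}$. Harnack's inequality, rescaled to balls of radius $2\rho_i$, provides $c_1\in(0,1)$ depending only on $n$ such that
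\[
\varphi(x')\ge c_1\varphi(x)\qquad\text{whenever }x\in[z_{i-1},z_i],\ |x'-x|\le\rho_i.
\]
The segment has length $k\rho_i$, so $\varphi(z_i)\ge c_1^k\varphi(z_{i-1})$.

Now take $i=r-j$. On the ball $B(z_i,\rho_i/2)$ we get $\varphi\ge c_1^{nk+1}\varphi(0)$. On the same ball $x_h\ge\ell_h/2$ for $h\le i$, and \eqref{eq:prod} gives $x_1\cdots x_i\ge2^{-n}k^{s_j}$.
\end{proof}

It follows that $u(x,y)=\varphi(x)e^{iy_{[n]}}$ is a bounded function on $G_r$ with
\begin{equation}\label{eq:u}
Lu=Eu,\qquad\|Z_j^ku\|_{L^\infty}\ge c^kk^{s_jk}\qquad(1\le j\le r,\ k\ge1).
\end{equation}
Periodizing $u$ gives the eigenfunction required in Theorem \ref{th:main}(iii).

\begin{proposition}\label{pr:nil}
There is an eigenfunction $U$ of $L$ on $\Gamma\backslash G_r$ such that $\|Z_j^kU\|_{L^2}\ge c^kk^{s_jk}$ for all $j$ and $k\ge1$. In particular, $U\notin\Gev^\sigma$ for $1\le\sigma<\sigma_r$.
\end{proposition}

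\begin{proof}
Define
\[
U(x,y)=\sum_{\gamma\in\Z^n}u\bigl((\gamma,0)(x,y)\bigr)=\sum_{\gamma\in\Z^n}\varphi(x+\gamma)\exp\Bigl(i\sum_{I\subset[n]}\gamma^{[n]\setminus I}y_I\Bigr).
\]
The coefficient of $y_{[n]\setminus\{h\}}$ in the phase is $\gamma_h$, so distinct $\gamma$ give distinct characters of the $y$-torus. The terms are thus orthogonal on the fundamental domain, and the series converges in $L^2_{\rm loc}$. Each term is invariant under $\{0\}\times(2\pi\Z)^{2^n}$, and left translation by $\Z^n\times\{0\}$ permutes the terms. Hence $U$ is $\Gamma$-invariant. It satisfies $LU=EU$ in the sense of distributions, and so it is smooth.

Parseval's identity in $y$ gives
\[
\|Z_j^kU\|_{L^2(\Gamma\backslash G_r)}^2=(2\pi)^{2^n}\int_{\R^n}(x_1\cdots x_{r-j})^{2k}\varphi(x)^2\,dx.
\]
The ball in Lemma \ref{lem:chain} has volume $ck^{-na_j}\ge c^k$, which proves the lower bound. If $U\in\Gev^\sigma$, then \eqref{eq:gev} holds on the whole compact quotient, and hence $\sigma\ge s_j$ for every $j$.
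\end{proof}

\subsection{Bandlimited functions and heat kernels}
Fix $m\in C_c^\infty\bigl((0,\frac12)\bigr)$ with $0\le m\le1$ and $m(\frac14)=1$, and put $K=K_m\in PW_1\cap\cS(G)$. The functions $t^bm(t)$, $b\ge0$, form a bounded subset of $\cS(\R)$. Consequently the functions $L^bK$ are bounded in $\cS(G)$, and Proposition \ref{pr:bern} applies to a multiple of $K$ for all $p$ and $\beta$.

If $G$ is the free stratified group of step $r$ with at least $r$ generators, we map it onto $G_r$ by sending $r$ of its generators to $X_0,\dots,X_n$ and the others to $0$. The field $Z_1$ is a generator and $Z_{j+1}=[X_{r-j},Z_j]$. We define $Z_j$ on $G$ by the same brackets, and we may assume that these fields belong to $\cB$. The pull-back of $u$ is then a bounded function on $G$ satisfying \eqref{eq:u}.

\begin{proposition}\label{pr:K}
Let $G$ be $G_r$ or a free group as above. For all $1\le p\le\infty$, $1\le j\le r$ and $k\ge1$,
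\[
\|Z_j^kK\|_{L^p}\ge c^kk^{s_jk}.
\]
\end{proposition}

\begin{proof}
Write $Z=Z_j$, and let $v=u\circ\delta_\lambda$ with $\lambda^2E=\frac14$. By \eqref{eq:eig} we have $v=v*K$, and hence $Z^kv=v*Z^kK$. Together with \eqref{eq:u}, this gives
\[
\|Z^kK\|_{L^1}\ge\frac{\|Z^kv\|_{L^\infty}}{\|v\|_{L^\infty}}\ge c^kk^{s_jk}.
\]

Next let $w=(1+|g|)^Q$, so that $w^{-1}\in L^2(G)$. We apply the Cauchy--Schwarz inequality twice, and then Proposition \ref{pr:bern} with $\beta=2Q$:
\begin{align*}
\|Z^kK\|_{L^1}^2\le C\|wZ^kK\|_{L^2}^2&\le C\|w^2Z^kK\|_{L^2}\|Z^kK\|_{L^2}\\
&\le C^kk^{s_jk}\|Z^kK\|_{L^2}.
\end{align*}
This settles the case $p=2$.

For general $p$, let $l=\lceil k/2\rceil$, so that $2l-k\in\{0,1\}$. Integration by parts and H\"older's inequality give
\[
\|Z^lK\|_{L^2}^2=\Bigl|\int_GZ^kK\cdot Z^{2l-k}K\,dg\Bigr|\le C\|Z^kK\|_{L^p},
\]
and the left-hand side is at least $c^kk^{s_jk}$.
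\end{proof}

This completes the proof of Theorem \ref{th:bern}. Since $\|L^{jk/2}K\|_{L^2}\le\|K\|_{L^2}$, it also shows that the exponents in Corollary \ref{cor:riesz} are sharp.

\begin{proof}[End of the proof of Theorem \ref{th:main}]
If $h\in\cS(G)$ is real and $h(g^{-1})=h(g)$, then for every $Z\in\gf$,
\begin{equation}\label{eq:point}
\bigl|Z^{2k}(h*h)(o)\bigr|=\Bigl|\int_Gh\cdot Z^{2k}h\,dg\Bigr|=\|Z^kh\|_{L^2}^2.
\end{equation}
Take $h=K$ on one of the groups of Proposition \ref{pr:K}. Then $K*K$ is a Schwartz function in $PW_1$, and it violates \eqref{eq:gev} at the identity for every $\sigma<\sigma_r$.

We turn to the heat kernel, and at first allow $G$ to be arbitrary. For $\omega\ge1$, let $h_\omega$ be the kernel of $e^Lm(\omega^{-2}L)$. Then $K^{(\omega)}=h_\omega*p_1$, and left convolution by $h_\omega$ has norm at most $e^{\omega^2}$ on $L^2(G)$. For $Z\in V_j$ we obtain
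\[
\omega^{jk+Q/2}\|Z^kK\|_{L^2}=\|Z^kK^{(\omega)}\|_{L^2}\le e^{\omega^2}\|Z^kp_1\|_{L^2}.
\]
Choose $\omega=\sqrt k$ and use \eqref{eq:point} with $h=p_1$. The result is
\begin{equation}\label{eq:heat}
|Z^{2k}p_2(o)|\ge e^{-2k}k^{jk}\|Z^kK\|_{L^2}^2.
\end{equation}
On the groups of Proposition \ref{pr:K}, with $Z=Z_j$, the right-hand side is at least $c^kk^{2k(s_j+j/2)}$. Hence $p_2\in\Gev^\sigma$ forces $\sigma\ge\tau_r$.

On an arbitrary group of step $r$, take any $Z\in\cB\cap V_r$. The sequence $\|Z^kK\|_{L^2}$ is log-convex, and $ZK\ne0$ because $K$ is a nonzero Schwartz function. So $\|Z^kK\|_{L^2}\ge c^k$, and by \eqref{eq:heat}, $p_2\in\Gev^\sigma$ forces $\sigma\ge r/2$. In particular $p_2$ is not analytic when $r\ge3$. By homogeneity, all these conclusions hold for every $p_t$.
\end{proof}

\begin{remark}
On the groups of Proposition \ref{pr:K} with $r\ge4$, the loss of analyticity is typical and occurs everywhere. Fix a ball $B$, an integer $N$ and $1\le\sigma<\sigma_r$. Consider the set of $f\in PW_1$ such that $|Wf|\le N^kk^{\sigma k}$ on $B$ for all words of length $k\ge1$. It is closed, convex and symmetric. It contains no nonzero multiple of a left translate of $K*K$ centred in $B$, so its interior is empty. Countably many choices of $B$, $N$ and $\sigma$ suffice, and Baire's theorem applies. Thus a residual set of functions in $PW_1$ have Gevrey order exactly $\sigma_r$ on every nonempty open set, and in particular are nowhere analytic.
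\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} M. Asaad and M. Gordina, \emph{Hypoelliptic heat kernels on nilpotent Lie groups}, arXiv:1505.03928.

\bibitem{BG} M. S. Baouendi and C. Goulaouic, \emph{Nonanalytic-hypoellipticity for some degenerate elliptic operators}, Bull. Amer. Math. Soc. \textbf{78} (1972), 483--486.

\bibitem{BT} A. Bove and D. Tartakoff, \emph{Optimal non-isotropic Gevrey exponents for sums of squares of vector fields}, Comm. Partial Differential Equations \textbf{22} (1997), 1263--1282.

\bibitem{Chr} M. Christ, \emph{Analytic hypoellipticity, representations of nilpotent groups, and a nonlinear eigenvalue problem}, Duke Math. J. \textbf{72} (1993), 595--639.

\bibitem{Cyg} J. Cygan, \emph{Heat kernels for class 2 nilpotent groups}, Studia Math. \textbf{64} (1979), 227--238.

\bibitem{DZ} M. Derridj and C. Zuily, \emph{Sur la r\'egularit\'e Gevrey des op\'erateurs de H\"ormander}, J. Math. Pures Appl. \textbf{52} (1973), 309--336.

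\bibitem{Fol} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{FG} H. F\"uhr and K. Gr\"ochenig, \emph{Sampling theorems on locally compact groups from oscillation estimates}, Math. Z. \textbf{255} (2007), 177--194.

\bibitem{Gav} B. Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. \textbf{139} (1977), 95--153.

\bibitem{Hul1} A. Hulanicki, \emph{The distribution of energy in the Brownian motion in the Gaussian field and analytic-hypoellipticity of certain subelliptic operators on the Heisenberg group}, Studia Math. \textbf{56} (1976), 165--173.

\bibitem{Hul2} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

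\bibitem{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem{Pes} I. Pesenson, \emph{Sampling of Paley--Wiener functions on stratified groups}, J. Fourier Anal. Appl. \textbf{4} (1998), 271--281.

\bibitem{She} Z. Shen, \emph{On fundamental solutions of generalized Schr\"odinger operators}, J. Funct. Anal. \textbf{167} (1999), 521--564.

\bibitem{Sim1} B. Simon, \emph{Some quantum operators with discrete spectrum but classically continuous spectrum}, Ann. Physics \textbf{146} (1983), 209--220.

\bibitem{Sim2} B. Simon, \emph{Schr\"odinger operators with purely discrete spectrum}, Methods Funct. Anal. Topology \textbf{15} (2009), 61--66.

\end{thebibliography}

\end{document}
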